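\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ea}{\mathbf{e}_1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}
\title{\bf The Large Distance Law of the Energy-Energy Correlation
Function in the Two-Dimensional Random Bond Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disorder averaged energy-energy correlation function of the square
lattice Ising ferromagnet with independent bounded random bonds is
determined at large distances, up to constant factors and for any
strength of the disorder. At every temperature where the averaged spin
correlation length $\xi$ is finite, including temperatures in the
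Griffiths phase, it is of order $r^{-2}e^{-2r/\xi}$. A dual statement
holds in the ordered phase. The energy correlation length is therefore
exactly $\xi/2$, which excludes the predicted pair of exponents
$\nu_e=1/2$, $\nu=1$. The proof rests on an exact renewal structure of
the averaged random cluster model, which also yields the
Ornstein-Zernike law for the averaged spin correlation.
\end{abstract}
\maketitle

Random bonds are a marginal perturbation of the two-dimensional Ising
model in the sense of Harris \cite{harris}. Perturbation theory predicts
that the correlation length keeps its pure exponent up to logarithms
\cite{pert}. Ziegler \cite{ziegler} reached a different conclusion from
a saddle point approximation for the averaged energy-energy correlation
function (EECF). He found a divergent length with exponent $\nu_e=1/2$,
whereas the same approximation gives $\nu=1$ for the averaged spin
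correlation \cite{braak}. The prediction concerns a temperature window
which is exponentially narrow for weak disorder, so that neither
expansions nor simulations can easily test it.

Rigorous work on the disordered model includes a lower bound on the
averaged spin correlation length \cite{ccfs} and, more recently,
results at the critical point for weak disorder \cite{openai}. The
precise off-critical decay of the EECF has, to our knowledge, been
established only without disorder. There the law $r^{-2}e^{-2r/\xi}$
follows from the exact solution \cite{exact}. Ott and Velenik \cite{ov}
proved it, up to constants, for translation invariant finite range
ferromagnets above $T_c$, using the Ornstein-Zernike theory of
Campanino, Ioffe and Velenik \cite{civ,aov}. That theory requires a
spatial Markov property or uniform exponential mixing. The averaged
model lacks the former \cite{wouts}, and in the Griffiths phase
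\cite{griffiths} a fixed sample lacks the latter, since it contains
arbitrarily large ordered regions. It will be proved here that the law
nevertheless survives disorder of any strength. The reduction to
directed random walks follows the plan of Refs.~\cite{civ,ov}. The new
steps are those which carry it through the quenched average.

We consider spins $S_x=\pm1$ on $\ZZ^2$ with the energy
\begin{equation}
{\cal H}=-\sum_e J_e\,\varepsilon_e,\qquad
\varepsilon_e=S_aS_{a'}\quad\hbox{for }e=\{a,a'\},
\end{equation}
where $e$ runs over the nearest neighbor edges. The bonds
$K_e=\beta J_e$ are independent and identically distributed in an
interval $[0,\kappa]$, and not almost surely zero. We write $\E$ for
their average and $\av{\cdot}$ for the infinite volume state with free
boundary conditions. The averaged spin correlation and the EECF of
Ref.~\cite{ziegler} are
\begin{equation}
\tau(x)=\E\av{S_0S_x},\qquad
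{\cal C}(x)=\sum_{e\ni0,\ e'\ni x}
\E\big[J_eJ_{e'}\av{\varepsilon_e;\varepsilon_{e'}}\big],
\end{equation}
where the semicolon denotes the thermal covariance. Let
$\chi=\sum_x\tau(x)$, and let $m(x)=-\lim_n n^{-1}\log\tau(nx)$ be the
distance in units of the correlation length $\xi$ in the direction of
$x$. A star marks the same quantities for the dual bonds, defined by
$e^{-2K^*}=\tanh K$. Throughout, $|x|$ is the maximum norm.

\stm{Theorem} {\it Suppose that $\chi<\infty$, which is equivalent to
$\xi<\infty$. Then $m$ is a norm, analytic away from the origin. There
are a positive function $\Psi$ and constants $0<c_-\le c_+<\infty$ such
that, as $|x|\to\infty$ in any direction,
\begin{gather}
\tau(x)=\big(\Psi(x/|x|)+o(1)\big)\,|x|^{-1/2}e^{-m(x)},\label{oz}\\
c_-|x|^{-2}e^{-2m(x)}\le{\cal C}(x)\le c_+|x|^{-2}e^{-2m(x)}.
\label{main}
\end{gather}
If instead the bonds are bounded away from zero and $\chi^*<\infty$,
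then (\ref{main}) holds in the plus state with $m^*$ in place of $m$.}
\medskip

The proof has three stages. First, two estimates control the average
over the bonds. Next, a long cluster is decomposed into pieces which
are exactly independent after averaging. Finally, the EECF is bounded
from both sides by pairs of such clusters which avoid each other.
Positive constants $c,C$ may depend on the law of $K_e$ and may change
from line to line. We put $\ea=(1,0)$, $m_1=m(\ea)$ and
$\Lambda_r(y)=y+[-r,r]^2$.

Two standard representations are needed from the start. Let $G$ be a
large box, and let $G\setminus A$ mean that the bonds of the edge set
$A$ are set to zero. Write $t^\eta=\prod_{e\in\eta}\tanh K_e$, let
$Z(G)$ be the sum of $t^\eta$ over all even subgraphs, and put
$R_A=Z(G\setminus A)/Z(G)$. Then $Z(G)\av{S_aS_z}_G$ is the sum of
$t^\eta$ over the subgraphs whose odd vertices are $a$ and $z$. Starting
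at $a$, examine the unexamined edges at the current vertex in a fixed
order, traverse the first one which belongs to $\eta$, and stop on
reaching $z$. This defines the backbone $\gamma$ and the set
$\bar\gamma\supset\gamma$ of examined edges. One has
\cite{aizenman,civ}
\begin{equation}
\av{S_aS_z}_G=\sum_{\gamma:a\to z}q_G(\gamma),\qquad
q_G(\gamma)=t^\gamma R_{\bar\gamma},\qquad
q_G(\gamma\circ\gamma')=q_G(\gamma)\,q_{G\setminus\bar\gamma}(\gamma').
\label{bb}
\end{equation}

The second representation is the random cluster measure $\phi_G$, with
weight $e^{2K_e}-1$ per open edge and $2$ per cluster \cite{grimmett}.
It satisfies $\av{S_aS_z}_G=\phi_G(a\lr z)$ and is stochastically
increasing in the bonds and in the boundary conditions. Given all other
edges, $e$ is closed with probability at least $e^{-2K_e}$. If each
edge is added to $\eta$ independently with probability $\tanh K_e$, one
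obtains $\phi_G$ restricted to $\{a\lr z\}$ \cite{coupling}. In this
coupling $\gamma$ lies in the cluster of $a$, and its law given that
cluster does not depend on $G$. Given $\gamma$, the edges outside
$\bar\gamma$ have the law $\phi_{G\setminus\bar\gamma}$. Estimates on
finite clusters and their backbones which are uniform in $G$ therefore
pass to the limit $\phi=\lim\phi_G$.

The first estimate says that the average over the bonds creates no
attraction between lines in the same sample.

\stm{Lemma 1} {\it $R_A$ is non-increasing in every bond. If $f_1\ge0$
depends only on the bonds in $A$, and $f_2\ge0$ is a non-decreasing
function of the bonds outside $A$, then
$\E[f_1R_Af_2]\le\E[f_1R_A]\,\E f_2$.}

\pf For $e\in A$ only the denominator of $R_A$ depends on $K_e$. For
$e\notin A$, Griffiths' inequality gives
$\partial\log R_A/\partial K_e
=\av{\varepsilon_e}_{G\setminus A}-\av{\varepsilon_e}_G\le0$. Now fix
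the bonds in $A$ and apply the Harris inequality \cite{teharris} to the
others.\epf

Suppose that $\gamma:0\to x$ visits $y_0=0,y_1,\dots,y_k=x$ in this
order. Split it at the first visit to $y_1$, the first subsequent visit
to $y_2$, and so on. By (\ref{bb}), the sum over the last part is at
most $\av{S_{y_{k-1}}S_x}_{G\setminus A}$, where $A$ is the set examined
before. Lemma 1 removes this factor from the average, and iteration
gives
\begin{equation}
\sum_{\gamma:\,y_0\to y_1\to\cdots\to y_k}\E\, q_G(\gamma)
\le\prod_{i=1}^k\tau(y_i-y_{i-1}).\label{bk}
\end{equation}
In the other direction, the inequalities of Griffiths and Harris give
$\tau(x+y)\ge\tau(x)\tau(y)>0$. Hence $m$ exists and extends to a
seminorm with the symmetries of the lattice, and
\begin{equation}
\tau(x)\le e^{-m(x)}\le e^{-m_1|x|}.\label{apriori}
\end{equation}
By (\ref{bk}), $\tau(x)\le\sum_{|y|=L}\tau(y)\tau(x-y)$ for $|x|>L$. If
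$\chi<\infty$, we can choose $L$ with $\sum_{|y|=L}\tau(y)<1$ and
iterate. Thus $\chi<\infty$ if and only if $m_1>0$. This is assumed from
now on.

The second estimate deals with rare ordered regions. Let $X_r(y)$ be the
probability of $y\lr\partial\Lambda_r(y)$ in the wired measure
$\phi^1_{\Lambda_r(y)}$. It depends only on the bonds in the box. The
Simon-Lieb inequality \cite{lieb} and (\ref{apriori}) give
\begin{equation}
\E X_r\le 8r\,e^{-m_1(r-1)}.\label{arm}
\end{equation}
In particular the wired measures converge to $\phi$ almost surely. We
need more, because conditioning on a long connection may favor samples
of exponentially small probability.

\stm{Lemma 2} {\it The number $|\Gamma|$ of vertices in the cluster
$\Gamma$ of the origin satisfies $\E\phi(|\Gamma|\ge N)\le Ce^{-cN}$.
For every $A_*>0$ there is $p\ge1$ such that $\E X_r^p\le e^{-A_*r}$ for
all large $r$.}

\pf Call $z\in\ell\ZZ^2$ hit if
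$\Lambda_\ell(z)\lr\partial\Lambda_{2\ell}(z)$. Given the edges outside
$\Lambda_{2\ell}(z)$, this has probability at most
$\sum_{y\in\Lambda_\ell(z)}X_\ell(y)$. This sum depends only on the
bonds in $\Lambda_{2\ell}(z)$, and its mean $\delta$ tends to zero as
$\ell\to\infty$. Let $\Gamma_r$ be the cluster of $0$ inside
$\Lambda_{r/2}(0)$, with $r\ge6\ell$. If
$|\Gamma_r|\ge N>(4\ell+1)^2$, there is a connected set of
$k=\lceil N/(2\ell+1)^2\rceil$ hit points containing $0$. There are at
most $C^k$ such sets, with an absolute constant $C$, and each contains
at least $k/25$ points with disjoint boxes $\Lambda_{2\ell}(z)$. For a
large fixed $\ell$ it follows that
$\E\phi^1_{\Lambda_r}(|\Gamma_r|\ge N)\le C^k\delta^{k/25}\le Ce^{-cN}$.
Letting $r\to\infty$ proves the first claim.

Now reveal the boxes $\Lambda_j(0)$, $0\le j\le r/2$, in turn. Call $j$
narrow if at most $M$ boundary vertices of $\Lambda_j(0)$ are joined to
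$0$ inside it. At a narrow $j$, the cluster ends with conditional
probability at least $e^{-8\kappa M}$. If fewer than $r/4$ values are
narrow, then $|\Gamma_r|\ge Mr/4$. Therefore
\[
X_r\le(1-e^{-8\kappa M})^{r/4}+\phi^1_{\Lambda_r}(|\Gamma_r|\ge Mr/4),
\]
and so $\E X_r^p\le2^p[(1-e^{-8\kappa M})^{pr/4}+Ce^{-cMr/4}]$. Choose
first $M$ and then $p$ large.\epf

We turn to the decomposition. For a finite connected graph $\Gamma$, let
$\bar\Gamma$ be the set of all edges which touch it. The probability
that $\Gamma$ is a cluster equals
$2^{1-|\Gamma|}\prod_{e\in\Gamma}(e^{2K_e}-1)\,
\phi(\bar\Gamma\hbox{ closed})$.
The last factor depends on all the bonds. We expand it in positive local
terms, adapting the idea of a random memory length \cite{cff,aov}.

Order the edges lexicographically by their midpoints, and let $y_e$ be
the left or lower end of $e$. The box $B_r(e)$ is the edge set of
$\Lambda_r(y_e)$ for $r\ge1$, and $B_0(e)=\{e\}$. For $e\in\bar\Gamma$,
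let $\pi_r(e)$ be the probability that $e$ is closed in the wired
measure on $B_r(e)$, given that the earlier edges of
$\bar\Gamma\cap B_r(e)$ are closed. It increases with $r$, from
$\pi_0=e^{-2K_e}$ to a limit $\pi_\infty$, and
$\phi(\bar\Gamma\hbox{ closed})=\prod_e\pi_\infty(e)$. The free and
wired measures in a box can be coupled monotonically so that they agree
off the boundary cluster of the latter. Hence
$\pi_\infty-\pi_r\le X_r(y_e)$ for $r\ge1$.

A {\it dressed cluster} is a cluster $\Gamma$ together with radii
$r_e\ge0$ for $e\in\bar\Gamma$. With $\pi_{-1}=0$, its weights before
and after averaging are
\begin{equation}
w_K=2^{1-|\Gamma|}\prod_{e\in\Gamma}(e^{2K_e}-1)
\prod_{e\in\bar\Gamma}\big[\pi_{r_e}(e)-\pi_{r_e-1}(e)\big],
\qquad w=\E\, w_K.\label{w}
\end{equation}
The sum of $w_K$ over the radii is the probability of $\Gamma$. The
weight $w_K$ depends only on the bonds in the boxes $B_{r_e}(e)$. The
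set $\hat\Gamma$ of all vertices of these boxes is called the support.

Let $\PP$ be the resulting joint law of the bonds and the dressed
cluster of the origin. Given the bonds and $\Gamma$, the radii are
independent, and
\begin{equation}
\PP(r_e>r\mid K,\Gamma)\le e^{2\kappa}X_r(y_e).\label{rad}
\end{equation}
Define the size $s=|\Gamma|+\max r_e+1$. The support lies within
distance $s$ of every vertex of $\Gamma$. By Lemma 2, (\ref{arm}) and
(\ref{rad}),
\begin{equation}
\PP(s\ge N)\le Ce^{-cN}.\label{size}
\end{equation}

Mark an entry $a$ and an exit $z$ in $\Gamma$. An edge $b=\{y,y+\ea\}$
of $\Gamma$ with $a_1\le y_1<z_1$ is a {\it cut} if three conditions
hold. Its ends are the only vertices of $\Gamma$ in their columns, its
radius is zero, and every other box lies entirely on one side of the
vertical line through its midpoint. Removing a cut leaves two dressed
clusters, in both of which $b$ has radius zero. Apart from $K_b$ their
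weights depend on disjoint sets of bonds. Consequently
\begin{equation}
w=\lambda\,w_{\rm left}\,w_{\rm right},\qquad
\lambda=\frac{\E[1-e^{-2K}]}{2\,(\E e^{-2K})^2}.\label{fact}
\end{equation}
This factorization is exact. It remains to show that cuts are frequent.
Let
\[
W=\{\zeta\in\mathbb{R}^2:\ \zeta\cdot y\le m(y)\hbox{ for all }y\},
\qquad
W_\alpha=\{\zeta\in W:\ \zeta_1\ge0,\ |\zeta_2|\le m_1-\alpha\}.
\]

\stm{Lemma 3} {\it Let $\alpha>0$. Uniformly in $\zeta\in W_\alpha$, the
dressed clusters from $0$ to $x$ without a cut have total weight at most
$Ce^{-\zeta\cdot x-c|x|}$.}

\pf Put $\epsilon=\alpha/(2m_1)$. Since $\zeta_1\le m_1$, we have by
(\ref{apriori})
\begin{equation}
\tau(y)\le e^{-\zeta\cdot y-\alpha|y|/2}\quad\hbox{if }
y_1\le\epsilon|y|.\label{back}
\end{equation}
We may thus assume that $n=x_1>\epsilon|x|$ is large. Then
$\zeta\cdot x\le A_0n$ with $A_0=2m_1/\epsilon$. We work on the event
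$0\lr x$, sample the backbone $\gamma\subset\Gamma$ as well, and call an
event negligible if its probability is at most $Ce^{-\zeta\cdot x-cn}$.
By Lemma 2 we may assume $|\Gamma|\le N=A_1n$, with a large constant
$A_1$. Then $\gamma$ has at most $2N$ edges.

(i) {\it Long branches and large boxes.} A family $\cal F$ is a sequence
of disjoint boxes $\Lambda_{r_i}(y_i)$, $1\le i\le k$, such that
\[
r_i\ge R,\qquad \rho:=\sum_i r_i\ge n/200,\qquad
\sum_i|y_i-y_{i-1}|\le10N\quad(y_0=0).
\]
Let $X_{\cal F}=\prod_iX_{r_i}(y_i)$. Take $p$ from Lemma 2 with
$A_*=2+200A_0$, and let $R\ge5$ be large. Distinguishing whether
$X_{\cal F}\le e^{-\rho/p}$, and using the independence of the factors,
we get
\[
\E[\av{S_0S_x}X_{\cal F}]\le e^{-\rho/p}\tau(x)+e^{\rho}\,\E X_{\cal F}^p
\le2e^{-\zeta\cdot x-\rho/p}.
\]
For every $\theta>0$,
\[
\sum_{\cal F}(2e^{2\kappa})^ke^{-\rho/p}\le e^{10\theta N-n/(400p)}
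\sum_{k\ge1}\Big(2e^{2\kappa}\sum_ye^{-\theta|y|}
\sum_{r\ge R}e^{-r/(2p)}\Big)^k .
\]
Fix $\theta$ small and then $R$ large. This gives
\begin{equation}
\sum_{\cal F}(2e^{2\kappa})^k\,\E[\av{S_0S_x}X_{\cal F}]
\le Ce^{-\zeta\cdot x-cn}.\label{fam}
\end{equation}

We record boxes of two types. If $y\in\Gamma$ is an end of an edge of
$\bar\gamma$, let $r$ be the largest distance reached from $y$ by open
edges outside $\bar\gamma$, and record $\Lambda_r(y)$ if $r\ge R$. If
$r_e>R$, record $\Lambda_{r_e-1}(y_e)$. A recorded box of radius $r$
shades the columns within distance $4r$ of its center.

Suppose that the boxes of one type shade more than $n/10$ columns. Some
of them then shade disjoint intervals with at least $n/20$ columns in
total. Ordered along a tour of a spanning tree of $\bar\Gamma$, they
form a family. Given the bonds, a fixed family is recorded with
probability at most $(2e^{2\kappa})^k\av{S_0S_x}X_{\cal F}$. For the
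first type this follows by conditioning on $\gamma$, and for the second
from (\ref{rad}). By (\ref{fam}), at most $n/5$ columns are shaded,
apart from a negligible event.

(ii) {\it Retreats.} Let $L\ge3R$. A retreat is a part of $\gamma$ which
leads from a column $j+L$ to the column $j$ and stays between them. Put
$k=\lceil n/(60L)\rceil$. The $2k$ end points of $k$ disjoint retreats
have increments of total length at most $2N$. They can therefore be
chosen in at most
$e^{2N/L}(\sum_ye^{-|y|/L})^{2k}\le e^{2N/L}(CL^2)^{2k}$ ways. By
(\ref{bk}) and (\ref{back}), each choice has probability at most
$e^{-\zeta\cdot x-\alpha Lk/2}$. For a large fixed $L$, the existence of
$k$ disjoint retreats is negligible.

Otherwise, a maximal collection of retreats with disjoint ranges of
columns has at most $n/(60L)$ members. So at most
$(5L+1)n/(60L)\le n/10$ columns lie within distance $L$ of any retreat.
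For every other column $j$, the part of $\gamma$ between its first and
last visit to the slab $|y_1-j|\le L$ stays in $|y_1-j|\le2L$. The
latter slab contains more than $H=100LA_1$ edges of $\gamma$ for at most
$n/10$ values of $j$.

Call $j\in[1,n-2]$ {\it thin} if the heights of the vertices of $\Gamma$
in the slab $|y_1-j|\le2R$ differ by at most $H+2R$, and if no box with
$r_e>R$ meets this slab. If $j$ is not shaded, the second condition
holds and every vertex of $\Gamma$ in the slab is within distance $R$ of
$\gamma$. Hence, apart from a negligible event, at least $n/2$ columns
are thin.

(iii) {\it Creating cuts.} Let $j$ be thin. Let $I$ be the smallest
interval containing the heights just mentioned, and
$Q=[j-1,j+2]\times I$. Delete the vertices of $\Gamma$ in the columns
$j$ and $j+1$, with their edges, and add the left, right and bottom
sides of $Q$. Give radius zero to the new edges of $\bar\Gamma$ and to
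all edges whose box meets one of the columns $j-2,\dots,j+3$. The result
is connected, contains $0$ and $x$, and has a cut in the middle of the
bottom side of $Q$.

Only edges within a bounded distance of this cut have been changed, and
their old radii were at most $R$. In (\ref{w}), set aside the factors of
the edges which touch $Q$ and the brackets of the edges which received
radius zero. The remaining factors are common to the old and the new
weight, and they do not depend on the bonds of the edges touching $Q$.
The old factors set aside are bounded above. The new brackets are at
least $e^{-2\kappa}$, and $\E[e^{2K}-1]>0$. The operation therefore
multiplies $w$ by at least a constant $c_1>0$.

Now take a dressed cluster with no cut and at least $n/2$ thin columns.
Select at least $cn$ of these at mutual distances greater than $20R$,
and perform the operation at an arbitrary subset $\cal S$ of them. Every
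cut of the image lies within $3R$ columns of $\cal S$, and every
$j\in\cal S$ carries a cut. The image thus determines $|{\cal S}|$, and
it arises in at most $C_1^{|{\cal S}|}$ ways. If $w_0$ is the total
weight of the clusters considered, summation over $\cal S$ with the
factor $(c_1/C_1)^{|{\cal S}|}$ gives
$(1+c_1/C_1)^{cn}w_0\le\tau(x)\le e^{-\zeta\cdot x}$.\epf

Removing all cuts from a dressed cluster leaves an initial piece, a
sequence of middle pieces and a final piece, unless there is no cut at
all. The pieces have no cuts. Conversely, pieces of these three kinds
can be joined in any such sequence, and the joining edges are then
exactly the cuts.

Fix $\zeta\in W_\alpha\cap\partial W$. A middle piece with entry $a$ and
exit $z$ has the step $Y=z-a+\ea$, of width $Y_1\ge1$, and the tilted
weight $\mu=\lambda e^{\zeta\cdot Y}w$. Initial pieces are tilted in the
same way, and final pieces by $e^{\zeta\cdot(z-a)}$. For each kind, the
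pieces of size $s$ have total tilted weight at most $Ce^{-cs}$. This
follows from (\ref{size}) for $|z-a|\le c's$ with $c'$ small, and from
Lemma 3 otherwise. By (\ref{fact}), for $\zeta'$ near $\zeta$,
\begin{equation}
\sum_xe^{\zeta'\cdot x}\tau(x)=M_0(\zeta')
+M_{\rm in}(\zeta')M_{\rm fin}(\zeta')\sum_{k\ge0}M(\zeta')^k .
\end{equation}
Here $M_0,M_{\rm in},M_{\rm fin},M$ are the total tilted weights of the
clusters without cuts and of the three kinds of pieces. They are
positive and analytic near $\zeta$. The left side converges in the
interior of $W$ and diverges outside $W$. Hence $M=1$ on $\partial W$
near $\zeta$, and $\mu$ is a probability distribution.

The steps $(1,0)$, $(3,0)$, $(3,\pm1)$ and $(4,0)$ have positive
probability. They are realized by a single vertex, or by pieces with two
vertices in each inner column, all with zero radii. The law of $Y$ is
therefore aperiodic and non-degenerate. Since $\nabla M(\zeta)$ is the
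mean of $Y$ and the Hessian of $M$ is positive definite, $\partial W$ is
analytic with positive curvature near $\zeta$, and the mean of $Y$ is
normal to it.

Apply this first to $\zeta=(m_1,0)$. Positive curvature there implies
$(m_1,\pm m_1)\notin W$. By compactness, all $\zeta\in W$ with
$\zeta_1\ge|\zeta_2|$ belong to one set $W_\alpha$. By symmetry the whole
curve $\partial W$ is analytic and positively curved, so that its
support function $m$ is analytic away from the origin.

From now on let $n=x_1\ge|x_2|$, which is no restriction. Choose
$\zeta\in\partial W$ with $\zeta_1\ge|\zeta_2|$ and $\zeta\cdot x=m(x)$.
The mean step is then parallel to $x$. Let $g(y)$ be the probability that
the walk with steps $Y$ visits $y$. For an aperiodic non-degenerate walk
with $Y_1\ge1$ and exponential moments, the local renewal theorem
\cite{walk} states that
\begin{equation}
g(y)\le Cy_1^{-1/2}\quad(y_1\ge1),\qquad
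g(x-y)=(c_\zeta+o(1))\,n^{-1/2}\quad(y\hbox{ fixed}),\label{llt}
\end{equation}
with $c_\zeta>0$. These and all later random walk estimates are uniform
in $\zeta$, because the exponential moments and the probabilities of the
steps listed above are. Up to $O(e^{-cn})$, the quantity
$e^{m(x)}\tau(x)$ is the convolution of $g$ with the weights of the two
end pieces. This proves (\ref{oz}).

For the EECF we need two independent sequences of middle pieces,
synchronized as in Ref.~\cite{ov}. Start them in the same column and
divide them at the columns which both walks visit. This produces
independent, identically distributed {\it blocks}. The size $\sigma$ of
a block is the sum of the sizes of its pieces, and it has an exponential
tail. To see this, always advance the walk which is behind. The lag $l$
then changes to $|l-Y_1|$. For small $\theta$, the mean of $e^{\theta l}$
contracts when $l$ is large, and from bounded $l$ the value zero is
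reached by unit steps with probability bounded below. So the number of
pieces in a block has an exponential tail, and hence so has $\sigma$.
The same holds when the initial lag has an exponential tail.

After $k$ blocks, let $T_k$ be the common abscissa, let $V_k,V_k'$ be the
two heights, and put $D_k=V_k'-V_k$. This is a symmetric aperiodic walk
of finite variance, for which we use two classical bounds \cite{walk}.
Started at $h$, it avoids zero for $k$ steps with probability at most
$C|h|k^{-1/2}$. Started at zero, it visits $h\ge0$ on average at most
$C(1+h)$ times before it becomes negative.

\stm{Lemma 4} {\it Let $P_{h,h'}(n,v)$ be the probability that, for some
$k$, one has $T_k=n$, $V_k=v$, $h+D_k=h'$ and $h+D_i\ne0$ for all
$0\le i\le k$. Then $P_{h,h'}(n,v)\le C|h||h'|n^{-2}$.}

\pf Let $\bar\ell$ be the mean width of a block and
$k_0=\lfloor n/(4\bar\ell)\rfloor$. The terms with $k<2k_0$ contribute
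$O(e^{-cn})$, and so do those in which the first or the last $k_0$ blocks
have total width above $n/3$. In the other terms fix these $2k_0$ blocks,
and sum over the blocks between them without the constraint of avoiding
zero. This gives a product of two values of $g$, which is at most $C/n$.
The constraint on the first $k_0$ blocks gives a factor $C|h|n^{-1/2}$.
The constraint on the last $k_0$ blocks, read backwards, gives
$C|h'|n^{-1/2}$.\epf

The upper bound in (\ref{main}) can now be derived. Let $e=\{a,a'\}$ and
$e'=\{z,z'\}$ lie within a bounded distance of $0$ and $x$. Expand the
four-spin function in the backbone which leads from $a$ to the first of
the other three points. By Griffiths' inequality, the backbones ending
at $a'$ contribute at most $\av{\varepsilon_e}_G\av{\varepsilon_{e'}}_G$.
Lemma 1, applied to the others, gives
\begin{equation}
\E\av{\varepsilon_e;\varepsilon_{e'}}_G\le\sum_{\gamma:a\to z}
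\E q_G(\gamma)\ \E\av{S_{a'}S_{z'}}_{G\setminus\bar\gamma}
+(z\hbox{ and }z'\hbox{ exchanged}).\label{up}
\end{equation}
The last correlation is at most the $\phi_G$-probability that $a'$ is
joined to $z'$ without using an edge of $\gamma$. The sum is thus bounded
by the probability that two clusters, in two {\it independent} samples of
the bonds, contain edge-disjoint paths from $a$ to $z$ and from $a'$ to
$z'$.

Dress both clusters and divide them at the vertical lines where both have
a cut. After extracting a factor $Ce^{-2m(x)}$, we are left with an
initial pair, a sequence of blocks and a final pair. The end pairs have
exponential tails, by the argument given for the blocks. For the same
reason, pairs without a common line contribute $O(e^{-cn})$. Each path
must use every cut of its cluster, so the two cuts on a common line are
at different heights. Lemma 4, summed over the end pairs, now gives
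$\E\av{\varepsilon_e;\varepsilon_{e'}}\le Cn^{-2}e^{-2m(x)}$.

For the lower bound the two clusters have to be kept well apart. Put
\[
u=(1,0),\qquad u'=(1,h),\qquad v=x-\ea,\qquad v'=v+(0,h).
\]
Call two dressed clusters, from $u$ to $v$ and from $u'$ to $v'$,
{\it separated} if $\Gamma$ and $\Gamma'$ lie in the slab
$1\le y_1\le n-1$ and
\begin{equation}
\sum_{y\in\hat\Gamma,\ y'\in\hat\Gamma'}\tau(y'-y)\le\frac12 .
\label{sep}
\end{equation}
Since $\tau(0)=1$, their supports are then disjoint.

\stm{Lemma 5} {\it For a large fixed $h$, the sum of $w\,w'$ over the
separated pairs is at least $cn^{-2}e^{-2m(x)}$.}

\pf Start both walks at the same point. Let $\Omega$ be the event that,
for some $k$, one has $T_k=n-1$, $V_k=V_k'=x_2$ and $D_i\ge0$ for all
$i\le k$. A sequence of $k\le n$ blocks with $D_k=0$ has at least one
cyclic permutation with all $D_i\ge0$. By (\ref{llt}), $\Omega$ therefore
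has probability at least $g(x-\ea)^2/n\ge cn^{-2}$.

For $0<\theta\le m_1/2$, put $\psi(y)=e^{-m_1|y_1|/2-\theta y_2}$. Then
$\tau\le\psi$ by (\ref{apriori}). Let $\cal I$ be the sum in (\ref{sep})
with $\psi$ in place of $\tau$, and put
$\sigma_{ij}=\sigma_i+\dots+\sigma_j$. The blocks $i\le j$ contribute at
most $C\sigma_{ij}^4$ pairs $y,y'$. These satisfy
$|y_1'-y_1|\ge j-i-2$ and $y_2'-y_2\ge D_{i-1}-2\sigma_{ij}$. Hence
\begin{equation}
{\cal I}\le C\sum_{i\le j}e^{-m_1(j-i)/2}\,\sigma_{ij}^4\,
e^{2\theta\sigma_{ij}}\,e^{-\theta D_{i-1}}.\label{I}
\end{equation}

To average this over $\Omega$, fix the stretch of blocks from $i$ to $j$,
and sum over the stretches before and after it. If $\sigma_{ij}>n/3$,
this sum is at most $n\le27\sigma_{ij}^3n^{-2}$. Otherwise one of the two
outer stretches has width at least $n/4$. Fix $d=D_{i-1}$, so that
$0\le D_j\le d+\sigma_{ij}$. Given the other stretch, the long one
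contributes at most $C(d+\sigma_{ij})n^{-2}$, by Lemma 4 applied to
$1+D$. The other stretch, summed freely, contributes at most
$C(d+\sigma_{ij})$, by the bound on the number of visits. The sum over
$d$ converges because of the last factor in (\ref{I}). Writing $E$ for
the expectation over the blocks, we obtain
\[
E[{\cal I};\Omega]\le C_\theta\,n^{-2}\sum_{l\ge0}e^{-m_1l/2}
\big(Ee^{3\theta\sigma}\big)^{l+1}\le Cn^{-2}
\]
for a small fixed $\theta$.

By Markov's inequality there is a constant $I_0$ such that
$\Omega\cap\{{\cal I}\le I_0\}$ has probability at least $cn^{-2}$.
Raising the second cluster by $h$ multiplies $\cal I$ by $e^{-\theta h}$.
All these pairs become separated when $I_0e^{-\theta h}\le1/2$. By
(\ref{fact}), removing the tilt gives the factor
$\lambda^{-2}e^{-2\zeta\cdot(x-\ea)}\ge ce^{-2m(x)}$.\epf

Separated pairs are related to the EECF by random currents
\cite{aizenman,ads}. A current ${\bf n}$ has the weight
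$\omega({\bf n})=\prod_eK_e^{{\bf n}_e}/{\bf n}_e!$, and its sources
$\partial{\bf n}$ are its vertices of odd degree. With
${\cal Z}=\sum_{\partial{\bf n}=\emptyset}\omega({\bf n})$, the switching
lemma gives
\begin{equation}
\av{S_aS_{a'};S_zS_{z'}}_G={\cal Z}^{-2}
\sum_{\partial{\bf n}=\{a,a',z,z'\},\ \partial{\bf n}'=\emptyset}
\omega({\bf n})\omega({\bf n}')\,
{\bf 1}[a\not\lr a'\hbox{ in }{\bf n}+{\bf n}'].\label{rc}
\end{equation}
It also shows that the sum of independent sourceless currents on
$G\setminus A$ and on $G$ joins $y$ to $y'$ outside $A$ with probability
$\av{S_yS_{y'}}_{G\setminus A}\av{S_yS_{y'}}_G$.

Take $e=\{0,(0,1)\}$ and $e'=e+x$. Let $F$ be the set of edges which
touch the segment $\{0\}\times[0,h]$ or its translate by $x$. Let
$\Pi\subset F$ consist of the edge from $0$ to $u$, the path from $(0,1)$
through $(0,h)$ to $u'$, and their mirror images at $x$. Keep in
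(\ref{rc}) only the currents which vanish on $F\setminus\Pi$. Deleting
these edges changes $\cal Z$ by at most a factor $e^{\kappa|F|}$, and
it leaves the four paths dangling. With $G'=G\setminus F$ we obtain
\begin{equation}
\av{\varepsilon_e;\varepsilon_{e'}}_G\ge e^{-2\kappa|F|}\,t^\Pi\,
\av{S_uS_{u'};S_vS_{v'}}_{G'}.\label{ends}
\end{equation}
The quantities $J_e$, $J_{e'}$, $t^\Pi$ and the last covariance are
independent.

Consider backbones $\gamma:u\to v$ and $\gamma':u'\to v'$ in the slab
$1\le y_1\le n-1$, and let $U,U'$ be the vertex sets of
$\bar\gamma,\bar\gamma'$. Let $\cal P$ be the set of such pairs with
$\sum_{y\in U,\,y'\in U'}\tau(y'-y)\le1/2$. It does not depend on the
bonds. Put $A=\bar\gamma\cup\bar\gamma'$, and apply (\ref{rc}) on $G'$.
The currents for which the odd part of $\bf n$ has these two backbones
carry the total weight
\[
q(\gamma,\gamma')=t^\gamma t^{\gamma'}\,
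\frac{Z(G'\setminus A)}{Z(G')}\ \ge\ q_G(\gamma)\,q_G(\gamma'),
\]
where the inequality is the monotonicity in Lemma 1. Given the backbones,
$\bf n$ is a sourceless current outside $A$. If $u$ is joined to $u'$,
some $y\in U$ is joined to some $y'\in U'$ outside $A$. Therefore
\begin{align}
\E\av{S_uS_{u'};S_vS_{v'}}_{G'}
&\ge\sum_{\cal P}\E\Big[q(\gamma,\gamma')
\Big(1-\sum_{y\in U,\,y'\in U'}\av{S_yS_{y'}}_{G'\setminus A}\Big)\Big]
\nonumber\\
&\ge\frac12\sum_{\cal P}\E\,q(\gamma,\gamma')
\ \ge\ \frac12\sum_{\cal P}\E\big[q_G(\gamma)q_G(\gamma')\big],
\label{low}
\end{align}
where the second step is again Lemma 1.

For fixed bonds, couple each of the two backbones to its own cluster,
dress the clusters, and let $G$ tend to $\ZZ^2$. If the dressed clusters
are separated, the backbones belong to $\cal P$, because
$U\subset\hat\Gamma$ and $U'\subset\hat\Gamma'$. The last sum in
(\ref{low}) is thus in the limit at least the sum of $\E[w_Kw_K']$ over
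the separated pairs. Their supports are disjoint, so that
$\E[w_Kw_K']=ww'$. Lemma 5 and (\ref{ends}) give the lower bound in
(\ref{main}), since all terms of ${\cal C}(x)$ are non-negative.

Finally, the plus state is dual to the free state. The logarithms of the
two partition functions differ by a sum of single bond terms, and
$dK^*/dK=-1/\sinh2K$. For $e\ne e'$ this gives
\begin{equation}
\av{\varepsilon_e;\varepsilon_{e'}}^+_K=
\frac{\av{\varepsilon_{e^*};\varepsilon_{e'^*}}_{K^*}}
{\sinh2K_e\,\sinh2K_{e'}}.
\end{equation}
If the bonds are bounded away from zero, the dual bonds are bounded and
the denominator lies between two positive constants. The dual edges which
enter ${\cal C}(x)$ include a vertical edge and its translate by $x$.
Both bounds therefore apply when $\chi^*<\infty$, and the proof of the
theorem is complete.

Thus the leading decay of the EECF involves no length of its own. In
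every direction its correlation length is
\begin{equation}
\xi_e=\xi/2\quad\hbox{if }\xi<\infty,\qquad
\xi_e=\xi^*/2\quad\hbox{if }\xi^*<\infty.
\end{equation}
Disorder changes $\xi$, but it does not bind the two lines which carry
the energy correlation, and it does not change the power $r^{-2}$.

In conclusion, $\xi_e$ and $\xi$ diverge in exactly the same way,
including any logarithmic factors (see Table~\ref{tab}). The
combination $\nu_e=1/2$, $\nu=1$ of Refs.~\cite{ziegler,braak} is
impossible in any phase in which the averaged spin correlation decays
exponentially. For the bond distributions treated in Ref.~\cite{ccfs},
the bound $\xi|\log\xi|\ge c\,|T-T_c|^{-1}$ proved there now gives
$\nu_e\ge1$. The theorem makes no statement at temperatures where both
$\xi$ and $\xi^*$ are infinite, and we have not shown that there is only
one such temperature. The dependence of $c_\pm$ on the temperature has
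not been determined either.

\begin{table}[h]
\caption{Large distance behavior of the EECF where $\xi$ is finite.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & pure & saddle point \cite{ziegler,braak} & disordered (this work)\\
\hline
power prefactor & $r^{-2}$ & not given & $r^{-2}$\\
$\xi_e/\xi$ & $1/2$ & tends to $0$ & $1/2$\\
$\nu_e$ & $1$ & $1/2$ & $\nu$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{harris} A.B. Harris, J. Phys. C 7, 1671 (1974).

\bibitem{pert} V.S. Dotsenko and Vl.S. Dotsenko, Adv. Phys. 32, 129
(1983); B.N. Shalaev, Sov. Phys. Solid State 26, 1811 (1984);
R. Shankar, Phys. Rev. Lett. 58, 2466 (1987); A.W.W. Ludwig, Nucl. Phys.
B 285, 97 (1987).

\bibitem{ziegler} K. Ziegler, ``The energy-energy correlation function of
the random bond Ising model in two dimensions'', arXiv:cond-mat/9312017.

\bibitem{braak} D. Braak, arXiv:cond-mat/9311045, as quoted in
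Ref.~\cite{ziegler}.

\bibitem{ccfs} J.T. Chayes, L. Chayes, D.S. Fisher and T. Spencer,
Commun. Math. Phys. 120, 501 (1989).

\bibitem{openai} OpenAI, ``Quenched SLE$_3$ universality for the weak
random-bond Ising model'', preprint, github.com/openai/math (2026).

\bibitem{exact} J. Stephenson, J. Math. Phys. 7, 1123 (1966); R. Hecht,
Phys. Rev. 158, 557 (1967).

\bibitem{ov} S. Ott and Y. Velenik, ``Asymptotics of even-even
correlations in the Ising model'', arXiv:1804.08323.

\bibitem{civ} M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory
Relat. Fields 125, 305 (2003); Ann. Probab. 36, 1287 (2008).

\bibitem{aov} Y. Aoun, S. Ott and Y. Velenik, ``Ornstein-Zernike behavior
for Ising models with infinite-range interactions'', arXiv:2112.13057.

\bibitem{wouts} M. Wouts, ``A coarse graining for the Fortuin-Kasteleyn
measure in random media'', arXiv:0705.1630.

\bibitem{griffiths} R.B. Griffiths, Phys. Rev. Lett. 23, 17 (1969).

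\bibitem{aizenman} M. Aizenman, Commun. Math. Phys. 86, 1 (1982).

\bibitem{grimmett} G. Grimmett, ``The Random-Cluster Model'' (Springer,
Berlin, 2006).

\bibitem{coupling} G. Grimmett and S. Janson, Electron. J. Combin. 16,
R46 (2009); M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel,
Invent. Math. 216, 661 (2019).

\bibitem{teharris} T.E. Harris, Proc. Cambridge Philos. Soc. 56, 13
(1960).

\bibitem{lieb} B. Simon, Commun. Math. Phys. 77, 111 (1980); E.H. Lieb,
Commun. Math. Phys. 77, 127 (1980).

\bibitem{cff} F. Comets, R. Fern\'andez and P.A. Ferrari, Ann. Appl.
Probab. 12, 921 (2002).

\bibitem{walk} A.J. Stam, Compositio Math. 21, 383 (1969); F. Spitzer,
``Principles of Random Walk'', 2nd ed. (Springer, New York, 1976).

\bibitem{ads} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun.
Math. Phys. 334, 719 (2015).
\end{thebibliography}
\end{document}
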